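\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newcommand{\PSL}{{\rm PSL}_2}
\newcommand{\PGL}{{\rm PGL}_2}
\newcommand{\bF}{{\bf F}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bN}{{\bf N}}
\newcommand{\cA}{{\mathcal A}}

\begin{document}

\title[The $n$-prime hypothesis]{Finite groups satisfying the $n$-prime hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
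A finite group satisfies the \emph{$n$-prime hypothesis} if the greatest common divisor of any two of its distinct irreducible character degrees has at most $n$ prime factors, counted with multiplicity. Whether this condition bounds the number of character degrees is a problem that has been studied for $n\leq 2$. We solve it for every $n\geq 1$ and for all finite groups: there is an absolute constant $C$ such that a group satisfying the $n$-prime hypothesis has at most $C^n$ character degrees. Exponential growth cannot be avoided. We also show that the order of an alternating group need not divide a product of boundedly many of its character degrees, which refutes a conjecture of Moret\'o.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, write $\cd(G)$ for the set of degrees of its irreducible complex characters. A guiding question in the study of this set, promoted by Huppert, is how few prime factors its members can have in common. Much of the work on this question uses the degree graph $\Delta(G)$, in which two primes are joined when their product divides a degree (see the survey \cite{Le2}). For instance, Dolfi, Pacifici and Sanus \cite{DPS} describe the groups with a composition factor $\PSL(q)$, for odd $q>5$, whose degree graph is connected but falls apart when a single prime is removed.

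The graph does not record multiplicities, nor how many degrees a prime divides. A finer measure of overlap goes back to work of Lewis. Let $\Omega(x)$ be the number of prime factors of the integer $x$, counted with multiplicity. Then $G$ satisfies the \emph{$n$-prime hypothesis} if
\[\Omega(\gcd(a,b))\leq n\qquad\text{for all distinct } a,b\in\cd(G).\]
The basic problem is whether $|\cd(G)|$ is then bounded in terms of $n$ alone.

This problem has been attacked one value of $n$ at a time. For $n=1$, Lewis \cite{Le} obtained the sharp bound $9$ for solvable groups, and Lewis and White \cite{LW} treated the non-solvable ones. For $n=2$, Hamblin \cite{Ha} and Hamblin and Lewis \cite{HL} proved that a solvable group has at most $462{,}515$ degrees. Lewis, Liu and Tong-Viet \cite{LLT1,LLT2} then bounded $|\cd(G)|$ for most non-solvable groups with $n=2$, leaving out those with a composition factor $A_5$. As far as we know, no bound was available for any $n\geq 3$, even for solvable groups. We prove the following.

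\begin{Main}
There is an absolute constant $C$ with the following property. If $n\geq 1$ and $G$ is a finite group satisfying the $n$-prime hypothesis, then
\begin{enumeratei}
\item at most $Cn$ primes divide more than one member of $\cd(G)$;
\item $|\cd(G)|\leq C^n$.
\end{enumeratei}
\end{Main}

Both statements are best possible up to the value of $C$. Indeed, take a direct product of $n+1$ Frobenius groups with abelian kernels and with complements of distinct prime orders $p_0,\dots,p_n$. Its degrees are the $2^{n+1}$ divisors of $p_0\cdots p_n$, so it satisfies the $n$-prime hypothesis. We do not compute $C$, and we do not improve the numerical bounds quoted above. In terms of the degree graph, (a) implies that deleting at most $Cn$ vertices from $\Delta(G)$ leaves a disjoint union of complete graphs.

Here is an outline of the proof. By a theorem of Moret\'o and Wolf, every degree of a solvable group divides the product of twenty fixed degrees. Let $b$ be one of these, and suppose that many prime divisors of $b$ also occur in other degrees. We collect a fixed proportion of these primes in a single degree that avoids a chosen prime divisor of $b$ (Theorem~\ref{collect}). This degree differs from $b$, and so the hypothesis is violated. For a general group with solvable radical $R$, we use the classification of finite simple groups to show that $|G:R|$ has few divisors, unless $G/R$ is almost-simple with socle $\PSL(q)$. In that case the primes dividing $q\pm1$ are handled by running through the possible inertia subgroups in Dickson's list, as is done in \cite{DPS}.

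One might hope to treat all groups in the same way as the solvable ones. Moret\'o \cite[Conjecture~C]{Mo} has conjectured that, for every finite group $G$, the index $|G:\bF(G)|$ of the Fitting subgroup divides a product of four character degrees. Proposition~\ref{nocover} shows that this fails for alternating groups, even if four is replaced by any other constant. The solvable part of that conjecture is not affected.

From now on, all groups are finite.

\section{Preliminaries}

We follow \cite{Is} for character theory. A \emph{degree} of $G$ is a member of $\cd(G)$. For a prime $s$, an \emph{$s'$-degree} is a degree not divisible by $s$, and $\Irr_{s'}(G)$ is the corresponding set of characters. The inertia subgroup of $\theta$ in $G$ is $G_\theta$, and $\bF_i(G)$ is the $i$th term of the ascending Fitting series. For a set of primes $T$, the $T$-part of an integer is its largest divisor involving only primes in $T$.

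Throughout, $n\geq 1$, and the constants implied by $O(\cdot)$ are absolute unless we say otherwise. Note that the $n$-prime hypothesis is inherited by factor groups, and that every degree of a normal subgroup of $G$ divides a degree of $G$.

We need three results on solvable groups.

\begin{theorem}[{\cite[Theorem~A]{MW}, \cite[Theorem~5.2]{Ya}}]\label{MWY}
Let $X$ be a solvable group.
\begin{enumeratei}
\item $|X:\bF(X)|$ divides a product of at most $19$ degrees of $X$.
\item Some irreducible character of $X$ is induced from $\bF_8(X)$. In particular, $|X:\bF_8(X)|$ divides a degree of $X$.
\end{enumeratei}
\end{theorem}

\begin{theorem}[\cite{NW}]\label{NWthm}
Let $X$ be a solvable group and let $s\neq r$ be primes. Let $P$ and $Q$ be a Sylow $s$-subgroup and a Sylow $r$-subgroup of $X$ with $PQ=QP$. Then $r$ divides no $s'$-degree of $X$ if and only if $\bN_X(P)\subseteq\bN_X(Q)$ and $\bC_{Q'}(P)=1$.
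\end{theorem}

By Gasch\"utz's theorem, the Fitting subgroup of a solvable group $X$ is the intersection of the centralizers of the chief factors of $X$ below $\bF(X)$. This has the following well-known consequence.

\begin{lemma}\label{ito}
Let $X$ be a solvable group, and assume that every chief factor of $X$ below $\bF(X)$ has dimension at most $e$ over its prime field. Then every prime divisor of $|X:\bF_2(X)|$ is at most $e+1$.
\end{lemma}

\begin{proof}
Let $W$ be such a chief factor and let $r>e+1$ be a prime. By the Fong--Swan theorem, $X/\bC_X(W)$ has a faithful complex character of degree at most $e$. So it has a normal Sylow $r$-subgroup, by It\^o's theorem \cite[Theorem~14.6]{Is}. As $X/\bF(X)$ embeds in the direct product of these groups, it has a normal Sylow $r$-subgroup too.
\end{proof}

We turn to simple groups.

\begin{lemma}\label{extend}
\begin{enumeratei}
\item Every non-abelian simple group $S$ has non-principal characters $\sigma,\alpha\in\Irr(S)$ such that $\sigma$ extends to $\Aut(S)$ and $\alpha(1)$ does not divide $\sigma(1)$.
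\item Let $E=S_1\times\dots\times S_k$, with the $S_i$ non-abelian simple. Assume that $\sigma_i\in\Irr(S_i)$ extends to $\Aut(S_i)$, the same character being chosen for isomorphic factors. Then $\sigma_1\times\dots\times\sigma_k$ extends to $\Aut(E)$.
\end{enumeratei}
\end{lemma}

\begin{proof}
If $S$ is of Lie type, let $\sigma$ be the Steinberg character, which extends by \cite{Sc}. Its degree is a prime power, so $\alpha$ exists by the It\^o--Michler theorem. The other simple groups have two non-principal extendible characters of coprime degrees \cite[Theorems~3 and~4]{BCLP}. Part (b) follows from \cite[Lemma~1.3]{Ma}, because $\Aut(E)$ is a direct product of wreath products of the groups $\Aut(S_i)$ with symmetric groups.
\end{proof}

\begin{rem}\label{psl}
Let $S=\PSL(q)$, where $q\geq 4$ is a power of the prime $p$.
\begin{enumeratei}
\item By Dickson's theorem \cite[II.8.27]{Hu}, a proper subgroup of $S$ satisfies one of the following:
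\begin{itemize}
\item it lies in a dihedral subgroup of order $2(q\pm1)/\gcd(2,q-1)$;
\item it lies in a Borel subgroup, which is an elementary abelian $p$-group extended by a cyclic $p'$-group;
\item it is isomorphic to $A_4$, $S_4$ or $A_5$;
\item it is isomorphic to $\PSL(q_0)$ or $\PGL(q_0)$, where $q$ is a proper power of $q_0$.
\end{itemize}
A cyclic subgroup of order $(q\pm1)/\gcd(2,q-1)$ is the centralizer in $S$ of each of its non-trivial subgroups of odd order.
\item Assume $q\geq 7$ and $q\neq 9$, so that ${\rm SL}_2(q)$ is the Schur cover of $S$. For any given factor set, the degrees of the irreducible projective representations of $S$ lie in $\{1,q,q\pm1,(q\pm1)/2\}$, and both $q-1$ and $q+1$ occur.
\item Let $S\leq A\leq\Aut(S)$ and $d=|A:A\cap\PGL(q)|$. By \cite[Theorem~A]{Wh}, $(q+1)j$ is a degree of $A$ for every divisor $j>2$ of $d$. Comparing $j=d$ with a maximal proper divisor of $d$, we see that $\Omega(|A:S|)\leq n+3$ if $A$ satisfies the $n$-prime hypothesis.
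\end{enumeratei}
\end{rem}

We say that a group $G$ with solvable radical $R$ is \emph{of type $\PSL$} if $G/R$ is almost-simple with socle isomorphic to some $\PSL(q)$.

\section{Degrees that avoid a given prime}

The next theorem collects many primes in one degree while keeping a prescribed prime out. It is related to a question on characters of $\pi$-degree raised in \cite[Section~5]{Mo}. Its dependence on $h$ will be harmless, because we only need $h\leq 35$.

\begin{theorem}\label{collect}
Let $X$ be a solvable group, $s$ a prime and $h\geq 1$. Let $T$ be a set of primes, each of which divides some $s'$-degree of $X$ and none of which divides $|X:\bF_h(X)|$. Then some $s'$-degree of $X$ is divisible by at least $|T|/(3h)$ primes in $T$.
\end{theorem}

\begin{proof}
For $r\in T$, consider the largest $i$ such that $r$ divides an $s'$-degree of $X/\bF_i(X)$. We have $0\leq i<h$. Keep only the primes giving the most frequent value of $i$, and replace $X$ by $X/\bF_i(X)$. Setting $N=\bF(X)$, we may thus assume that no prime in $T$ divides an $s'$-degree of $X/N$, and we must find an $s'$-degree divisible by $|T|/3$ primes in $T$.

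Fix pairwise permutable Sylow subgroups $Q_t$ of $X$, one for each prime $t$, and set $P=Q_s$ and $N_t=N\cap Q_t$. Write each $\theta\in\Irr(N)$ as a product of characters $\theta_t\in\Irr(N_t)$. For a prime $r$, let $\cA_r$ be the set of those $\theta\in\Irr_{r'}(N)$ that extend to $NQ_r$. Since invariant characters of normal Hall subgroups extend, we have
\begin{equation}\label{crit}
\theta\in\cA_r\iff N_r\cap Q_r'\subseteq\ker\theta_r\ \text{ and $\theta_t$ is $Q_r$-invariant for all $t\neq r$.}
\end{equation}
Restricting to $NP$ shows that every $\chi\in\Irr_{s'}(X)$ lies over a member of $\cA_s$. Inducing from $NP$ shows that every member of $\cA_s$ lies under some $\chi\in\Irr_{s'}(X)$.

\smallskip
\emph{Claim. Let $r\in T$, and let $\chi\in\Irr_{s'}(X)$ lie over $\theta\in\cA_s$. Then $r$ divides $\chi(1)$ if and only if $\theta\notin\cA_r$.}

\smallskip
Write $Q=Q_r$ and $I=X_\theta$, and use bars for images modulo $N$. By Theorem~\ref{NWthm},
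\begin{equation}\label{local}
\bN_{\overline X}(\overline P)\subseteq\bN_{\overline X}(\overline Q)\qquad\text{and}\qquad\bC_{\overline Q'}(\overline P)=1.
\end{equation}
The Hall $\{r,s\}$-subgroups of $\overline X$ containing $\overline P$ are conjugate under $\bN_{\overline X}(\overline P)$. By \eqref{local}, $\overline P\,\overline Q$ is therefore the only one.

Suppose that $r\nmid\chi(1)$. Then $I$ contains $NP$ and has index prime to $r$, so $I$ contains $Q$ by the uniqueness just noted. The Clifford correspondent of $\chi$ has $r'$-degree. Hence its restriction to $NQ$ has an irreducible constituent of $r'$-degree, and this constituent extends $\theta$. Thus $\theta\in\cA_r$.

Conversely, suppose that $\theta\in\cA_r$, so that $PQ\subseteq I$. Choose a character triple $(\Gamma,Z,\lambda)$ isomorphic to $(I,N,\theta)$ with $Z$ central in $\Gamma$. The linear character $\lambda$ extends to the subgroups corresponding to $NP$ and $NQ$. So its $s$-part and its $r$-part extend to $\Gamma$, by \cite[8.16 and 11.31]{Is}. After multiplying by the inverses of these extensions and factoring out the kernel of the resulting character of $Z$, we may assume that $Z$ is an $\{r,s\}'$-group. The conditions \eqref{local} hold in $\overline I\cong\Gamma/Z$, and they lift to $\Gamma$ because $Z$ is a central $\{r,s\}'$-subgroup. By Theorem~\ref{NWthm}, $r$ divides no $s'$-degree of $\Gamma$. As $\chi(1)$ is the product of $|X:I|\,\theta(1)$ and an $s'$-degree of $\Gamma$, we get $r\nmid\chi(1)$. The claim is proved.

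\smallskip
It now suffices to find $\theta\in\cA_s$ that lies outside $\cA_r$ for at least a third of the primes $r\in T$. By the claim, for each $r\in T$ there is some $\theta^{(r)}\in\cA_s-\cA_r$. Choose a prime $t(r)$ such that the $t(r)$-component of $\theta^{(r)}$ violates the condition in \eqref{crit}. Set
\[T_0=\{r\in T\mid t(r)=r\},\qquad T_t=\{r\in T-T_0\mid t(r)=t\}\quad\text{for each prime $t$}.\]
By \eqref{crit}, the components of a member of $\cA_s$ can be chosen independently. Take the $r$-component of $\theta^{(r)}$ for each $r\in T_0$, and the principal character at all other primes. This gives a member of $\cA_s$ lying outside $\cA_r$ for all $r\in T_0$. So we may assume that $|T-T_0|\geq 2|T|/3$.

It is then enough to find, for each prime $t$, a character $\varphi_t\in\Irr(N_t)$ that is the $t$-component of a member of $\cA_s$ and is $Q_r$-invariant for at most half of the primes $r\in T_t$.

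Let $t=s$. The admissible components form the group $\Irr(N_s/(N_s\cap P'))$. For $r\in T_s$, the $Q_r$-invariant ones form a proper subgroup. Hence $\varphi_s$ exists by averaging.

Let $t\neq s$. The subgroup $H$ generated by $P$ and the $Q_r$ with $r\in T_t$ is a solvable $t'$-group. By \cite[Theorem~13.24]{Is}, its actions on $\Irr(N_t)$ and on the conjugacy classes of $N_t$ are permutation isomorphic, so we may work with classes. Set $D=\bC_{N_t}(P)$ and $D_r=\bC_{N_t}(PQ_r)$. By \cite[Corollary~13.10]{Is}, a $P$-invariant class meets $D$ in a single $D$-class, and a $PQ_r$-invariant class meets $D_r$.

For $r\in T_t$ there is a class fixed by $P$ and not by $Q_r$, so $D_r$ is a proper subgroup of $D$. As $D$ is nilpotent, the normal closure of $D_r$ in $D$ is proper as well. This normal closure contains every $x\in D$ whose $N_t$-class is $Q_r$-invariant. By averaging, some $x\in D$ has a class that is $Q_r$-invariant for at most half of the primes $r\in T_t$. The character corresponding to this class is the required $\varphi_t$.
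\end{proof}

We will use the theorem in the following form.

\begin{corollary}\label{few}
Let $G$ satisfy the $n$-prime hypothesis, and let $b\in\cd(G)$. Let $T$ be a set of prime divisors of $b$, each of which also divides another degree of $G$. Assume that there is a solvable group $X$ such that
\begin{enumeratei}
\item no prime in $T$ divides $|X:\bF_h(X)|$;
\item for every $s\in T$, the $s'$-degrees of $G$ and those of $X$ have the same set of $T$-parts.
\end{enumeratei}
Then $|T|\leq(3h+1)n$.
\end{corollary}

\begin{proof}
We may assume that $T$ is non-empty. For $r\in T$, choose a degree $d_r\neq b$ of $G$ divisible by $r$. Each $d_r$ is divisible by at most $n$ primes in $T$. By double counting, some $s\in T$ divides $d_r$ for at most $n$ values of $r$. So at least $|T|-n$ primes in $T$ divide $s'$-degrees of $G$, and hence of $X$.

Theorem~\ref{collect} and (b) now give an $s'$-degree of $G$ divisible by at least $(|T|-n)/(3h)$ primes in $T$. This degree is not $b$, because $s$ divides $b$. Therefore $(|T|-n)/(3h)\leq n$.
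\end{proof}

\section{The solvable radical and its factor group}

In this section we bound the factor group $G/R$ (Theorem~\ref{top}) and the upper part of the Fitting series of the solvable radical $R$ (Theorem~\ref{levels}). We begin with two lemmas on simple groups. The exponent of the prime $p$ in an integer $x$ is denoted by $v_p(x)$.

\begin{lemma}\label{alt}
For large $m$, the group $A_m$ has irreducible characters $\sigma$ and $\alpha$ that extend to $S_m$ and satisfy
\[v_2(\sigma(1))=m/4+O(\sqrt m),\qquad v_2(\alpha(1))=m/2+O(\sqrt m).\]
\end{lemma}

\begin{proof}
Write $m=j(j+1)/2+u$ with $u\geq 1$, and consider the partition $(j+u,j-1,j-2,\dots,1)$. It is not self-conjugate, so its character restricts irreducibly to $A_m$. The hook lengths outside the first row are odd. Those in the first row are distinct, include $1,\dots,u$, and are at most $u+2j$. Since $v_2(x!)=x+O(\log 2x)$, the hook formula shows that the exponent of $2$ in the degree is $j(j+1)/2+O(\sqrt m)$. Now choose $j$ with $j(j+1)/2$ nearest to $m/4$, and then nearest to $m/2$.
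\end{proof}

\begin{lemma}\label{lie}
Let $S$ be a simple group of Lie type.
\begin{enumeratei}
\item If $S$ is not of the form $\PSL(q)$, and some almost-simple group $A$ with socle $S$ satisfies the $n$-prime hypothesis, then $\Omega(|\Aut(S)|)=O(n)$.
\item In all cases, there is $\alpha\in\Irr(S)$ with $\Omega(|\Aut(S)|)=O(\Omega(\alpha(1)))$.
\end{enumeratei}
\end{lemma}

\begin{proof}
Finitely many groups $S$ can be ignored. Let $l$ be the rank of the underlying algebraic group, $q=p^f$ the usual field parameter, and $o=|\Out(S)|$. Then $o=O(lf)$ and $\Omega(|S|_p)\geq lf$, so
\[\Omega(o)=O(\log\Omega(|S|)).\]
Part (b) for $\PSL(q)$ follows, since $|S|$ divides the product of the degrees $q-1$, $q$, $q+1$. For the other groups, (b) follows from (a) by taking $A=S$ and $n=\max\{\Omega(d)\mid d\in\cd(S)\}$. To prove (a), it suffices to show that $\Omega(|S|)=O(n')$, where $n'=n+\Omega(o)$.

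Let $H$ be the group of inner-diagonal automorphisms of $S$, and let $H^*$ be its dual group, which is of simply connected type. If $Z$ is the centralizer of a semisimple element of $H^*$, then
\begin{equation}\label{DL}
|H^*:Z|_{p'}\qquad\text{and}\qquad|H^*:Z|_{p'}\,|Z|_p
\end{equation}
are degrees of $H$, namely those of a semisimple and of a regular character \cite[Section~8.4]{Ca}.

If $x\in\cd(H)$, then restricting to $S$ and passing to a character of $A$ above gives a degree $xv/u$ of $A$, with $u$ and $v$ dividing $o$. Call $x,y\in\cd(H)$ \emph{separated} if $x/y$ is not a quotient of two divisors of $o^2$. Separated degrees give distinct degrees of $A$, and so they satisfy $\Omega(\gcd(x,y))\leq n'$. Below, $\Phi_i$ is the $i$th cyclotomic polynomial.

\smallskip
\emph{Groups of large rank.} Here $H^*$ is a linear, unitary, symplectic or spin group whose natural module has large dimension $m$. (In characteristic $2$, type $B$ is regarded as symplectic.) We have $o_p\leq 2f\leq q$, so two degrees are separated if the ratio of their $p$-parts exceeds $q^2$.

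Call an integer $e$ \emph{admissible} if $4\leq e\leq m-6$ and $e\neq 6$, with $e$ odd in the unitary case and $e$ even in the symplectic and orthogonal cases. By Zsigmondy's theorem, $q^e-1$ (or $q^{2e}-1$ in the unitary case) has a primitive prime divisor. There is an element of $H^*$ of this prime order that acts irreducibly on an $e$-dimensional subspace and trivially on a complement. Its centralizer $Z_e$ has order $t_e\,|Y_{m-e}|$. Here $Y_{m-e}$ is a group of the same classical kind as $H^*$ in dimension $m-e$, possibly of the other sign, and $t_e$ is $q^e-1$, $q^e+1$ or $q^{e/2}+1$ in the linear, unitary and remaining cases respectively.

Take $e$ admissible with $m-e\in\{6,7\}$, and set $x=|H^*:Z_e|_{p'}$ and $x'=|H^*:Z_{e-2}|_{p'}$. Both centralizers have $p$-part at least $q^6$, so in both cases the two degrees \eqref{DL} are separated. Hence $\Omega(x),\Omega(x')\leq n'$.

Now view all orders as polynomials in $q$. The cyclotomic factors of $|Y_j|$ for $j\leq 9$ are among the $\Phi_i$ with $i\leq 18$. These have bounded multiplicity in $|Z_e|$, so each of them divides $x$ when $m$ is large. The other cyclotomic factors of $|Z_e|$ divide $t_e$ and occur once. They do not divide $|Z_{e-2}|$, because a common factor $\Phi_i$ of $t_e$ and $t_{e-2}$ has $i\mid 4$. Thus their product divides $x'$. It follows that
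\[\Omega(|H|_{p'})=\Omega(x)+\Omega(|Z_e|_{p'})=O(n').\]

Next take $e\in\{4,5\}$ admissible. For large $m$ we have $|H|_p^{1/2}\leq|Z_e|_p<|H|_p/q^2$. So the second degree in \eqref{DL} is separated from the Steinberg degree $|H|_p$, and $\Omega(|H|_p)\leq 2n'$.

\smallskip
\emph{Groups of bounded rank.} We may now assume that $q$ is large, and we have $o=O(\log q)$. Since $S$ is not $\PSL(q)$, the group $H$ has a unipotent character other than the principal and the Steinberg character. By \cite[Sections~13.8 and~13.9]{Ca}, the $p$-part of its degree lies between a constant multiple of $\sqrt q$ and $|H|_p/\sqrt q$. This degree is separated from $|H|_p$. Hence $f=O(n')$, and so $\Omega(|H|_p)=O(n')$.

As $q$ is large, every maximal torus of $H^*$ is the centralizer of a semisimple element. We use three tori, whose orders $t_1,t_2,t_3$ are listed below. In the first row, the tori correspond to the identity, a simple reflection, and a product of two non-commuting simple reflections; $j\in\{3,4,6\}$ is the order of that product.
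\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{llll}\hline
\text{Type}&t_1&t_2&t_3\\ \hline
\text{untwisted}&(q-1)^l&(q-1)^{l-1}(q+1)&(q-1)^{l-2}\Phi_j(q)\\
{}^2A_l,\ {}^2E_6&(q+1)^l&(q+1)^{l-1}(q-1)&(q+1)^{l-2}\Phi_6(q)\\
{}^2D_l&(q-1)^{l-1}(q+1)&(q-1)^{l-2}(q+1)^2&(q-1)^{l-2}\Phi_4(q)\\
{}^3D_4&\Phi_3(q)^2&\Phi_6(q)^2&\Phi_{12}(q)\\
{}^2B_2,\ {}^2G_2&q-1&q+\sqrt{pq}+1&q-\sqrt{pq}+1\\
{}^2F_4&(q-1)^2&(q+\sqrt{2q}+1)^2&(q-\sqrt{2q}+1)^2\\ \hline
\end{array}
\]
The ratio of two entries in a row is $1+O(q^{-1/2})$, and it is not $1$. A quotient of two distinct divisors of $o^2$ differs from $1$ by at least $o^{-2}$. So the three degrees $x_i=|H|_{p'}/t_i$ are pairwise separated.

In each of the first four rows, every cyclotomic polynomial that occurs attains its highest multiplicity in only one entry. Therefore each of the boundedly many cyclotomic factors of $|H|_{p'}$ divides two of the $x_i$. In the last two rows the $t_i$ are pairwise coprime, so $|H|_{p'}$ divides the product of the three pairwise greatest common divisors of the $x_i$. In all cases $\Omega(|H|_{p'})=O(n')$.
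\end{proof}

\begin{theorem}\label{top}
Let $G$ satisfy the $n$-prime hypothesis, let $R$ be its solvable radical, and assume that $G$ is not of type $\PSL$. Then $|G:R|$ has $O(n)$ prime divisors, each with exponent $O(n)$, and it has at most $2^{O(n)}$ divisors.
\end{theorem}

\begin{proof}
We may assume that $R=1\neq G$. We show that $|G|$ divides $y\cdot w!$ for integers $y$, $w$ with $\Omega(y)=O(n)$ and $w=O(n)$. This suffices: $y$ has at most $2^{\Omega(y)}$ divisors, while $w!$ involves $O(w/\log 2w)$ primes, each with exponent at most $w$.

Let $E=S_1\times\dots\times S_k$ be the socle of $G$. Suppose first that $k=1$. Groups of Lie type are covered by Lemma~\ref{lie}, and finitely many groups can be ignored. If $E=A_m$ with $m$ large, the two degrees in Lemma~\ref{alt} are distinct degrees of $G$, and they give $m=O(n)$.

Now let $k\geq 2$. Choose $\sigma_i,\alpha_i\in\Irr(S_i)$ as in Lemma~\ref{extend}(a), using the characters of Lemma~\ref{alt} for the large alternating factors. By Lemma~\ref{extend}(b), $d=\prod_i\sigma_i(1)$ is a degree of $G$. For each $i$, some degree of $G$ is a multiple of $\alpha_i(1)\,d/\sigma_i(1)$, and such a multiple cannot be $d$. So $\Omega(d/\sigma_i(1))\leq n$ for all $i$, whence $\Omega(d)\leq 2n$. It follows that $k\leq 2n$, and that the alternating factors $A_{m_i}$ satisfy $\sum m_i=O(n)$.

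The order of $G$ divides $k!\prod_i|\Aut(S_i)|$, and $k!\prod m_i!$ divides $(k+\sum m_i)!$. So it remains to show that the sum of $\Omega(|\Aut(S_i)|)$ over the factors of Lie type is $O(n)$.

Suppose that $G$ has distinct minimal normal subgroups $N_1$ and $N_2$. By Lemma~\ref{extend}, each $N_i$ has a non-linear irreducible character that extends to $G$. By Gallagher's theorem, every degree $x$ of $G/N_i$ is then a proper divisor of a degree of $G$, so $\Omega(x)\leq n$. Hence every degree of $E$ has at most $2n$ prime factors, and Lemma~\ref{lie}(b) gives the required bound.

Finally, suppose that $E\cong S^k$, where $S$ is of Lie type in characteristic $p$. Set $o=|\Out(S)|$. As $k\leq 2n$, we may ignore finitely many $S$ and assume that $|S|_p>4o^2$. Then
\[|G:E|_p\leq(k!)_p\,o^k\leq(2o)^k<|S|_p^{k/2}.\]
Take $\alpha$ as in Lemma~\ref{lie}(b). Put $\alpha$ on $\lfloor k/2\rfloor$ factors of $E$, and put either the principal character or the Steinberg character on all the remaining factors. By the displayed inequality, degrees of $G$ lying over these two characters of $E$ have different $p$-parts. Hence $\lfloor k/2\rfloor\,\Omega(\alpha(1))\leq n$, and so $k\,\Omega(|\Aut(S)|)=O(n)$.
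\end{proof}

\begin{theorem}\label{levels}
Let $G$ satisfy the $n$-prime hypothesis, and let $R$ be its solvable radical. Then $|R:\bF_{33}(R)|$ has $O(n)$ prime divisors. If $G$ is of type $\PSL$, then $\Omega(|R:\bF_{33}(R)|)\leq n$.
\end{theorem}

\begin{proof}
Write $F_j=\bF_j(R)$. By Theorem~\ref{MWY}(b), $G/F_j$ has a degree $d_j$ divisible by $|R:F_{j+8}|$. This index also divides $d_0$. So, if it has more than $n$ prime factors, then $d_0=d_j$, and $|R:F_8|$ divides $|G:F_j|$. For $j\geq 8$ we obtain
\begin{equation}\label{dich}
\Omega(|R:F_{j+8}|)\leq n\qquad\text{or}\qquad|F_j:F_8|\text{ divides }|G:R|.
\end{equation}

Assume that $G$ is not of type $\PSL$, and take $j=9$. In the first alternative we are done. In the second, Theorem~\ref{top} shows that the chief factors of $R$ between $F_8$ and $F_9$ have dimension $O(n)$. By Lemma~\ref{ito}, every prime dividing $|R:F_{10}|$ has size $O(n)$, and again we are done. If $G$ is solvable, the second alternative forces $G=F_8$. Thus
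\begin{equation}\label{solv}
\Omega(|Y:\bF_{17}(Y)|)\leq n
\end{equation}
for every solvable group $Y$ satisfying the $n$-prime hypothesis. Inequality \eqref{solv} passes to normal subgroups and to factor groups of $Y$.

Now let $G/R$ be almost-simple with socle $S=\PSL(q)$, and take $j=16$ in \eqref{dich}. We may assume that $|F_{16}:F_8|\leq|G:R|<q^4$. Then $|F_i:F_{i-1}|<\sqrt q$ for some $i\leq 16$.

Let $W$ be a chief factor of $G$ between $F_{i-1}$ and $F_i$. Every automorphism of $W$ has order less than $|W|<\sqrt q$, whereas $S$ has an element of order at least $(q+1)/2$. So $S$ is not a composition factor of $G/\bC_G(W)$, and this group is solvable. Thus the solvable residual $K$ of $G$ centralizes every such $W$, and Gasch\"utz's theorem gives $K\cap R\subseteq F_i$. Now $R/F_i$ is a factor group of the normal subgroup $RK/K$ of $G/K$. By \eqref{solv}, $\Omega(|R:F_{i+17}|)\leq n$.
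\end{proof}

\section{A proof of the main result}

For a group of type $\PSL$, the number of prime divisors of $q^2-1$ cannot be bounded: the non-trivial degrees of $\PSL(2^f)$ are pairwise coprime. The last ingredient we need is that few of these primes divide two degrees.

\begin{proposition}\label{torus}
Let $G$ satisfy the $n$-prime hypothesis, let $R$ be its solvable radical, and assume that $G/R$ is almost-simple with socle $\PSL(q)$. Then $O(n)$ prime divisors of $q^2-1$ divide more than one degree of $G$.
\end{proposition}

\begin{proof}
Let $S=M/R$ be the socle and $p$ its characteristic, and use bars for images modulo $R$. Ignoring finitely many $q$, we may assume that $q\geq 11$ and $|G:M|<\sqrt q$.

Fix $\epsilon=\pm1$. Let $b$ be a degree of $G/R$ lying over the degree $q-\epsilon$ of $S$, so that $b_p<\sqrt q$. Let $T$ be the set of primes $r>n+5$ that divide $q-\epsilon$, do not divide $|G:M|$, and divide more than one degree of $G$. By Remark~\ref{psl}(c), it is enough to show that $|T|=O(n)$. So assume that $|T|>2n$.

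Let $U/R$ be a cyclic subgroup of $S$ of order $(q-\epsilon)/\gcd(2,q-1)$. We will apply Corollary~\ref{few} with $X=U$ and $h=35$. By Theorem~\ref{levels}, the chief factors of $U/\bF_{33}(R)$ have dimension at most $n$. So no prime in $T$ divides $|U:\bF_{35}(U)|$, by Lemma~\ref{ito}. It remains to check condition (b) of the corollary.

Fix $s\in T$ and a Sylow $s$-subgroup $P$ of $U$, which is also a Sylow subgroup of $G$. Let $\theta\in\Irr(R)$ be $P$-invariant, and set $J=M_\theta/R$. Then $J$ contains $\overline P$. As $s>5$, the group $J$ is not $A_4$, $S_4$ or $A_5$.

Suppose that $J$ is $\PSL(q_0)$ or $\PGL(q_0)$, with $q$ a proper power of $q_0$. Since $s>5$, we have $q_0\geq 7$ and $q_0\neq 9$. The socle of $J$ is normal in $G_\theta/R$. By Remark~\ref{psl}(b) and Clifford's theory, $G$ has degrees $x_+$ and $x_-$ divisible by $|S:J|(q_0+1)$ and $|S:J|(q_0-1)$ respectively. Neither is $b$, because $|S:J|_p=q/q_0\geq\sqrt q$. But every prime in $T$ divides $x_+x_-$. This gives $|T|\leq 2n$, against our assumption.

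As $\overline U=\bC_S(\overline P)$, Remark~\ref{psl}(a) leaves three possibilities:
\begin{enumerate}[\upshape (i)]
\item $J=S$;
\item $|J:J\cap\overline U|\leq 2$;
\item $J=V\rtimes(J\cap\overline U)$, where $V$ is an abelian $p$-group with $\bC_V(\overline P)=1$.
\end{enumerate}
In each of them, $|S:J|$ and $|\overline U:J\cap\overline U|=|U:U_\theta|$ have the same $T$-part.

We claim that, if $\xi\in\Irr_{s'}(M_\theta)$ lies over $\theta$, then no prime in $T$ divides $\xi(1)/\theta(1)$. In case (i), this ratio is a projective degree of $S$, and a projective degree divisible by a prime in $T$ is also divisible by $s$. In case (ii), the ratio is at most $2$, because $J\cap\overline U$ is cyclic.

In case (iii), write $V=L/R$. The group $\Irr(V)$ acts transitively on $\Irr(L\mid\theta)$ by multiplication, and $P$ fixes only its identity element. By Glauberman's lemma \cite[13.8 and 13.9]{Is}, there is exactly one $P$-invariant $\eta\in\Irr(L\mid\theta)$. The character $\xi$ lies over $\eta$, since it has $s'$-degree. By uniqueness, $\eta$ is invariant under $J\cap\overline U$. As $M_\theta/L$ is cyclic, $\xi$ extends $\eta$, and so the ratio is a power of $p$. The claim follows.

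Recall that no prime in $T$ divides $|G:M|$. We conclude that the degree of any $\chi\in\Irr_{s'}(G)$ lying over $\theta$ has the same $T$-part as $\theta(1)\,|U:U_\theta|$. Since $U/R$ is cyclic, this number is the degree of every irreducible character of $U$ lying over $\theta$.

Now every $\chi\in\Irr_{s'}(G)$ lies over some $P$-invariant $\theta\in\Irr(R)$, so the $T$-part of $\chi(1)$ is that of an $s'$-degree of $U$. Conversely, every $\psi\in\Irr_{s'}(U)$ lies over some $P$-invariant $\theta$. The character $\psi^G$ has $s'$-degree, so it has a constituent $\chi\in\Irr_{s'}(G)$, which lies over $\theta$. Then $\chi(1)$ and $\psi(1)$ have the same $T$-part. Corollary~\ref{few} therefore applies, and it gives $|T|\leq 106n$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $R$ be the solvable radical of $G$. As $\bF(R)$ is nilpotent, its largest degree is a multiple of all its degrees. So every degree of $R$ divides the product of this largest degree and $|R:\bF(R)|$. By Theorem~\ref{MWY}(a), there are $b_1,\dots,b_{20}\in\cd(G)$, not necessarily distinct, such that
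\begin{equation}\label{cover}
\text{every degree of $G$ divides }|G:R|\,b_1\cdots b_{20}.
\end{equation}

Let $\Sigma$ be the set of primes that divide more than one degree of $G$. Then $O(n)$ primes in $\Sigma$ divide $|G:R|$. This follows from Theorem~\ref{top} if $G$ is not of type $\PSL$, and from Remark~\ref{psl}(c) and Proposition~\ref{torus} if it is. By Theorem~\ref{levels}, $O(n)$ primes divide $|R:\bF_{33}(R)|$.

By \eqref{cover}, each remaining prime in $\Sigma$ divides some $b_i$. Let $T$ be the set of those that divide a given $b_i$. No prime in $T$ divides $|G:R|$, so the degree of $\chi\in\Irr(G)$ has the same $T$-part as the degrees of the irreducible constituents of $\chi_R$. Corollary~\ref{few}, with $X=R$ and $h=33$, gives $|T|\leq 100n$. Hence $|\Sigma|=O(n)$, and (a) is proved.

For (b), we first observe that there are $b_{21},b_{22},b_{23}\in\cd(G)$ and an integer $a$ with at most $2^{O(n)}$ divisors such that $|G:R|$ divides $a\,b_{21}b_{22}b_{23}$. If $G$ is not of type $\PSL$, take $a=|G:R|$ and use Theorem~\ref{top}. The same choice works if $G/R$ has socle $\PSL(q)$ with $q<11$. If the socle is $M/R\cong\PSL(q)$ with $q\geq 11$, take $a=|G:M|$ together with degrees divisible by $q-1$, $q$ and $q+1$, and use Remark~\ref{psl}(c).

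Let $d$ be a degree of $G$ different from $b_1,\dots,b_{23}$. By \eqref{cover}, $d$ divides $a\prod_i\gcd(d,b_i)$. Each $\gcd(d,b_i)$ has at most $n$ prime factors, and all of them lie in $\Sigma$. Thus $d$ is the product of a divisor of $a$ and at most $23n$ primes from $\Sigma$, with repetitions allowed. Therefore
\[|\cd(G)|\leq 23+2^{O(n)}\binom{|\Sigma|+23n}{23n}\leq 2^{O(n)}.\qedhere\]
\end{proof}

We close by showing that the factor $|G:R|$ in \eqref{cover} cannot be absorbed into boundedly many degrees by a version of Theorem~\ref{MWY}(a) for arbitrary groups. The case $c=4$ below refutes the first assertion of \cite[Conjecture~C]{Mo}.

\begin{proposition}\label{nocover}
Let $c$ be a positive integer. For all sufficiently large $m$, the order of $A_m$ divides no product of $c$ degrees of $A_m$.
\end{proposition}

\begin{proof}
Fix a set $\Pi$ of $2c+1$ primes larger than $2c$, and let $e$ be their product. In this proof, the implied constants may depend on $e$. For a partition $\lambda$ of $m$, let $\kappa_d(\lambda)$ be the size of its $d$-core. We first show that
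\begin{equation}\label{cores}
\sum_{p\in\Pi}\kappa_p(\lambda)\leq m+O(\sqrt m).
\end{equation}

Choose a $\beta$-set $B$ for $\lambda$ whose size is a multiple of $e$, and set $g(z)=\sum_{u\in B}z^u$. For a divisor $d$ of $e$ and $0\leq j<d$, let $|B|/d+x_j$ be the number of elements of $B$ congruent to $j$ modulo $d$. Then $\sum_jx_j=0$. Sliding the beads up on the $d$-runner abacus gives the known formula (compare \cite{GKS})
\[\kappa_d(\lambda)=\frac d2\sum_jx_j^2+\sum_jjx_j.\]
As $\kappa_d(\lambda)\leq m$, we have $x_j=O(\sqrt m)$. By Parseval's identity,
\[\kappa_d(\lambda)=\frac12\sum_{\zeta^d=1,\ \zeta\neq1}|g(\zeta)|^2+O(\sqrt m).\]
The sets of non-trivial $p$th roots of unity, for $p\in\Pi$, are disjoint sets of $e$th roots of unity. So the left side of \eqref{cores} is at most $\kappa_e(\lambda)+O(\sqrt m)$, and \eqref{cores} follows.

Exactly $(m-\kappa_p(\lambda))/p$ hook lengths of $\lambda$ are divisible by $p$ \cite[Section~2.7]{JK}. Since $v_p(m!)\leq m/(p-1)$, the character $\chi_\lambda$ of $S_m$ satisfies
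\[v_p(\chi_\lambda(1))\leq\frac{m}{p(p-1)}+\frac{\kappa_p(\lambda)}{p}.\]

Suppose that $|A_m|$ divides a product of $c$ degrees of $A_m$. Then it divides $\chi_{\lambda_1}(1)\cdots\chi_{\lambda_c}(1)$ for suitable partitions $\lambda_i$. For $p\in\Pi$ we have $v_p(|A_m|)\geq m/p-1$ and $p-1\geq 2c$, so $\sum_i\kappa_p(\lambda_i)\geq m/2-p$. Summing over $\Pi$ and using \eqref{cores}, we get
\[(2c+1)\,m/2\leq cm+O(\sqrt m),\]
which is false for large $m$.
\end{proof}

\end{document}
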